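\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\Sch}{{\mathbb S}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The resonance LCS formula]{Holonomy Lie algebras and \\ the resonance LCS formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

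\begin{abstract}
The lower central series ranks $\phi_k$ of an arrangement group depend only on the intersection lattice, but closed formulas for them are scarce. Suciu conjectured that if $\phi_4$ equals the Chen rank $\theta_4$, then for $k\ge 4$ they are the ranks of a product of free groups, one for each component of the resonance variety. This was known for decomposable arrangements. We prove the formula for every arrangement of $n$ hyperplanes with $\phi_4=\theta_4$ and every $k\ge 2n-3$. The proof applies to all $1$-formal groups with $\phi_4=\theta_4$, and describes the holonomy Lie algebra in each degree. We also show that the conjectured range is too large: the formula fails at $k=4$ for an arrangement of $75$ lines.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be the fundamental group of the complement of a complex hyperplane arrangement, with lower central series (LCS) $G_1=G$, $G_{k+1}=[G,G_k]$. The \emph{LCS ranks} and the \emph{Chen ranks} of $G$ are
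\[
\phi_k(G)=\operatorname{rank} G_k/G_{k+1},\qquad \theta_k(G)=\phi_k(G/G'').
\]
They agree for $k\le 3$. Both are determined by the cup product on $H^1(G,\C)$, as is the \emph{resonance variety}
\[
\mathcal R(G)=\{a\in H^1(G,\C)\mid a\cup b=0 \text{ for some } b\notin \C a\}.
\]
For an arrangement, $\mathcal R(G)$ is a finite union of linear subspaces.

In \cite{Su}, Suciu made two conjectures relating these invariants. The first expresses $\theta_k$ through the components $L$ of $\mathcal R(G)$, and is now a theorem for large $k$ \cite{AFRS3}. The second is the \emph{Resonance LCS conjecture} \cite[Conjecture 8.6]{Su}: if $\phi_4=\theta_4$, then for $k\ge 4$
\begin{equation}\label{eq:conj}
\phi_k(G)=\sum_{L}\phi_k(F_{\dim L}),
\end{equation}
where $F_r$ is the free group of rank $r$. It is restated in product form in \cite{FS} and \cite[Conjecture 86]{Sch}. Our main result is that \eqref{eq:conj} holds in all large degrees.

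\begin{thm}[Resonance LCS formula]\label{thm:main}
Let $G$ be the group of an arrangement of $n\ge3$ hyperplanes, or any finitely generated $1$-formal group with $b_1(G)=n\ge 3$. If $\phi_4=\theta_4$, then $\mathcal R(G)$ is the union of $\{0\}$ and a finite number $\ell$ of planes, and
\[
\phi_k(G)=\ell\,\phi_k(F_2)=\frac{\ell}{k}\sum_{d\mid k}\mu(d)\,2^{k/d}
\qquad\text{for all } k\ge 2n-3 .
\]
\end{thm}

In its original range the conjecture is false. Since $\phi_4(F_2)=3$, it predicts that $\phi_4=3\ell$.

\begin{thm}\label{thm:counter}
For each prime $p\ge5$ there is a central arrangement of $3p^2$ planes in $\C^3$ whose resonance variety consists of $\ell=p^4+p^3+p^2+1$ planes, and for which
\[
\phi_4=\theta_4=3\ell+\tfrac32(p-3).
\]
\end{thm}

\begin{example}\label{ex:pappus}
The Pappus arrangement is dual to three cosets of a group of order $3$ on a plane cubic. Its resonance variety has ten components: one for each of the nine triple points, and one involving all the lines. We will see that $\phi_k=10\,\phi_k(F_2)$ for every $k\ge 3$, so the conjecture holds for it. Replacing $\Z/3$ by $(\Z/5)^2$ gives $75$ lines and $776$ components. Here \eqref{eq:conj} predicts $\phi_4=2328$, whereas $\phi_4=\theta_4=2331$.
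\end{example}

\subsection{Earlier formulas}
The LCS ranks were computed for braid arrangements by Kohno \cite{K85}, for fiber-type arrangements by Falk and Randell \cite{FR}, and for hypersolvable arrangements by Jambu and Papadima \cite{JP}. The closest result to Theorem~\ref{thm:main} concerns \emph{decomposable} arrangements, for which $\phi_3$ is the sum of the contributions of the rank two flats. For these, Schenck and Suciu \cite{SS} proved \eqref{eq:conj} when $k=4$, and Papadima and Suciu \cite{PS2} proved it for all $k$. Every resonance component of a decomposable arrangement comes from a flat, so the Pappus arrangement is already outside this class.

More is known about Chen ranks. Cohen and Schenck \cite{CS}, and then Aprodu, Farkas, Raicu and Suciu \cite{AFRS1,AFRS2}, proved the analog of \eqref{eq:conj} for $\theta_k$ in large degrees, assuming that the resonance is isotropic and reduced. That assumption is verified for all arrangements in \cite{AFRS3}. These papers study a module over a polynomial ring which sees only $G/G''$. The difficulty in \eqref{eq:conj} is to control $G''$, which accounts for the exponential growth of $\phi_k$.

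Our method comes from the computation of $\phi_k$ for graphic arrangements by Lima-Filho and Schenck \cite{LS}. They embed the holonomy Lie algebra in a product of simpler quotients by means of a rule for rewriting brackets, which is checked in low degree and extended by induction on depth. Their rule rests on a condition on subgraphs called triangle-completeness. They mention Suciu's conjecture in passing, but a graphic arrangement with $\phi_4=\theta_4$ contains no $K_4$ and is therefore decomposable.

We show that $\phi_4=\theta_4$ forces triangle-completeness for every resonance component. This does not suffice, and the new ingredient is a second rewriting rule, Theorem~\ref{thm:rewrite}, which turns the problem into one of commutative algebra.

\subsection{The holonomy Lie algebra and a ring of minors}
Put $V=H_1(G,\C)$, and let $K\subseteq\bw^2V$ be the annihilator of the kernel of the cup product $\bw^2V^*\to H^2(G,\C)$. The \emph{holonomy Lie algebra} is
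\[
\h=\L(V)/(K)=\h_1\oplus\h_2\oplus\cdots,
\]
where $\L(V)$ is the free Lie algebra. Arrangement groups and K\"ahler groups are $1$-formal. For a $1$-formal group, $\phi_k=\dim\h_k$ by \cite{Sul,K83}, and $\theta_k=\dim(\h/\h'')_k$ by \cite{PS1}. Hence
\[
\phi_4=\theta_4 \iff [\h_2,\h_2]=0 .
\]
Call a plane $L\subseteq V^*$ \emph{isotropic} if $\bw^2L\subseteq K^\perp$. The resonance variety is the union of $\{0\}$ and the isotropic planes. If $U=L^\perp$, then isotropy means that $K\subseteq V\wedge U$, so there is a surjection $\pi_L\colon\h\to\L(V/U)$ onto a free Lie algebra of rank two.

Let $W$ have basis $y_1,y_2$, and put $\f=\L(W)$ and $S=\Sym(V\otimes W^*)$. For $v\in V$, write $v'=v\otimes y_1^*$ and $v''=v\otimes y_2^*$. Define
\[
\Delta(u\wedge v)=u'v''-u''v',\qquad R=S/(\Delta(K)),\qquad \hat v=y_1\otimes v'+y_2\otimes v''.
\]
The group $\GL(W)$ acts on $\f$ and on $R$. Since $[\hat u,\hat v]=[y_1,y_2]\otimes\Delta(u\wedge v)$, the rule $v\mapsto\hat v$ defines a Lie algebra map $\iota\colon\h\to\f\otimes R$. The next theorem determines $\phi_k$ in every degree, including those below $2n-3$.

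\begin{thm}\label{thm:embed}
If $[\h_2,\h_2]=0$, then $\iota\colon\h_k\to(\f_k\otimes R_k)^{\GL(W)}$ is an isomorphism for all $k\ge1$.
\end{thm}

We use standard facts on Schur functors $\Sch_\lambda$ and classical invariant theory \cite{Pr}, and on free Lie algebras \cite{Re}.

\section{Rewriting brackets in $\h$}\label{sec:rewrite}
In this section and the next, $V$ is any complex vector space of finite dimension $n$, and $K\subseteq\bw^2V$ is any subspace for which $\h=\L(V)/(K)$ satisfies $[\h_2,\h_2]=0$.

\begin{defn}
A subspace $U\subseteq V$ is triangle-complete (TC) if $[V,U]=[U,U]$ in $\h_2$.
\end{defn}

When $U$ is spanned by the edges outside a subgraph, this is the condition of \cite{LS}. By the induction on depth used there, it says that the subalgebra generated by $U$ is an ideal.

\begin{lem}\label{lem:TC}
If $L$ is an isotropic plane, then $U=L^\perp$ is TC. That is,
\begin{equation}\label{eq:TC}
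V\wedge U=\bw^2U+K .
\end{equation}
\end{lem}

\begin{proof}
Let $Q=(V\wedge U)/(\bw^2U+K)$. Choose $x,y$ spanning a complement of $U$, and let $A=\C\langle x,y\rangle$ be the free associative algebra. Make $N=U\oplus(A\otimes Q)$ an $A$-module, using left multiplication on the second summand and setting
\[
x\cdot u=1\otimes\overline{x\wedge u},\qquad y\cdot u=1\otimes\overline{y\wedge u}\qquad (u\in U).
\]
Regard $N$ as an abelian Lie algebra. Then $\L(x,y)\ltimes N$ contains $V$, and its bracket induces the quotient map $V\wedge U\to Q$. This map kills $K$, so we obtain a homomorphism $\h\to\L(x,y)\ltimes N$. For $c\in V\wedge U$, it sends $[[x,y],c]=0$ to $(xy-yx)\otimes\bar c$. Hence $Q=0$.
\end{proof}

\begin{cor}\label{cor:finite}
Each isotropic plane satisfies $(L\wedge V^*)\cap K^\perp=\bw^2L$, and there are finitely many such planes.
\end{cor}

\begin{proof}
The equality is dual to \eqref{eq:TC}. The embedded tangent space of the Grassmannian at $L$ is $\P(L\wedge V^*)$. So $L$ is an isolated point of the intersection of the Grassmannian with $\P(K^\perp)$.
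\end{proof}

We regard exterior powers as spaces of alternating tensors, with $u\wedge v=u\otimes v-v\otimes u$. Let $Y_k\subseteq V^{\otimes k}$ be spanned by the tensors which are alternating in some three slots. It is the sum of the isotypic components of type $\Sch_\lambda V$, where $\lambda$ has at least three rows.

The next lemma transfers the identity $[\h_2,\h_2]=0$ to other modules. It depends on the relations of $\h$ being quadratic.

\begin{lem}\label{lem:four}
Let $N$ be an $\h$-module and $w\colon\bw^2V\to N$ a linear map with $w(K)=0$ and
\[
x\cdot w(y\wedge z)+y\cdot w(z\wedge x)+z\cdot w(x\wedge y)=0\qquad(x,y,z\in V).
\]
Then the map $\psi(u\otimes v\otimes c)=u\cdot v\cdot w(c)$ vanishes on $Y_4\cap(V\otimes V\otimes\bw^2V)$.
\end{lem}

\begin{proof}
By hypothesis $\psi$ kills $V\otimes V\otimes K$ and $V\otimes\bw^3V$. It also kills $K\otimes\bw^2V$, because $N$ is an $\h$-module. Thus $\psi$ is defined on
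\[
E=(V\otimes V\otimes\bw^2V)/(V\otimes\bw^3V)=V\otimes\Sch_{21}V=\Sch_{31}V\oplus\Sch_{22}V\oplus\Sch_{211}V,
\]
and we must show that it kills the last summand. Let $D\subseteq E$ be the image of $V\otimes V\otimes K$, and let $\pr$ be the projection of $E$ onto $\Sch_{22}V$.

We claim that $\psi(\pr D)=0$. Recall that
\begin{gather*}
\Sym^2V\otimes\bw^2V=\Sch_{31}V\oplus\Sch_{211}V,\qquad \bw^2(\bw^2V)=\Sch_{211}V,\\
\Sym^2(\bw^2V)=\Sch_{22}V\oplus\bw^4V .
\end{gather*}
So $\pr$ kills the images of the first two spaces, and the image of the third lies in $\Sch_{22}V$. For $\kappa\in K$, it follows that $\pr(u\otimes v\otimes\kappa)$ is the class of
\[
\tfrac14\bigl((u\wedge v)\otimes\kappa+\kappa\otimes(u\wedge v)\bigr).
\]
Both terms are killed by $\psi$, which proves the claim.

The map $u\otimes v\otimes c\mapsto[u,[v,c]]$ sends $E$ onto $\L_4(V)=\Sch_{31}V\oplus\Sch_{211}V$, with kernel $\Sch_{22}V$. It sends $\Sch_{211}V$ onto $[\L_2(V),\L_2(V)]$, and $D$ onto the degree four part of the ideal $(K)$. Let $z\in\Sch_{211}V$. Since $[\h_2,\h_2]=0$, there is $d\in D$ with $d-z\in\Sch_{22}V$. Then $z=d-\pr d$, so $\psi(z)=0$.
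\end{proof}

Let $Z_k\subseteq V^{\otimes k}$ be spanned by $Y_k$ and by the tensors with an element of $K$ in some two slots, which need not be adjacent. Define
\[
\beta\colon V^{\otimes k}\to\h_k,\qquad
\beta(v_1\otimes\cdots\otimes v_k)=[v_1,[v_2,\ldots[v_{k-1},v_k]\ldots]].
\]

\begin{thm}\label{thm:rewrite}
$\beta(Z_k)=0$ for all $k$.
\end{thm}

\begin{proof}
We use induction on $k$; the cases $k\le2$ are clear. Let $z$ have an element of $\bw^3V$ or of $K$ in certain marked slots, and a vector in each of the others. If slot $1$ is unmarked, then $z\in V\otimes Z_{k-1}$ and $\beta(z)=0$. So assume that slot $1$ is marked.

Suppose first that three slots are marked. If $k=3$, the Jacobi identity gives $\beta(z)=0$. Let $k\ge4$. Choose $3\le p<q\le k$, and fix vectors in the slots other than $1,2,p,q$. For $c\in\bw^2V$, let $w(c)\in\h_{k-2}$ be the bracket of slots $3,\ldots,k$, with $c$ placed in slots $p,q$. The cases $k-2$ and $k-1$ of the theorem give the two hypotheses of Lemma~\ref{lem:four}, with $N=\h$. Therefore:
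\begin{enumerate}
\item[$(*)$] $\beta$ kills each tensor which has an element of $Y_4\cap(V\otimes V\otimes\bw^2V)$ in slots $1,2,p,q$.
\end{enumerate}
If the marked slots of $z$ are $1,p,q$ with $p,q\ge3$, then $(*)$ applies to $z$. Otherwise they are $1,2,p$. In that case $(*)$ applies to $z-(p\;q)z$ for each $q\ge3$ with $q\neq p$, where $(p\;q)$ exchanges two slots. Thus $\beta(z)=\beta((p\;q)z)$, and we may assume $p=k$. Taking $q=k-1$ now gives $\beta(z)=-\beta(z)$. This proves $\beta(Y_k)=0$.

Finally, let $z$ have $\kappa\in K$ in slots $1,p$. If $p=2$, then $\beta(z)=0$ because $\kappa$ acts on $\h$ as zero. If $p>2$, let $v$ be the vector in slot $2$. Indicating slots by subscripts, we have
\[
\kappa_{12}\,v_p+\kappa_{2p}\,v_1-\kappa_{1p}\,v_2\in Y_k .
\]
The first two terms have already been treated, and the third is $-z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
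Define $\tau\colon V^{\otimes k}\to W^{\otimes k}\otimes S_k$ by $\tau(v_1\otimes\cdots\otimes v_k)=\hat v_1\cdots\hat v_k$. This map commutes with the action of the symmetric group $\mathfrak S_k$ on the slots. For a subspace $A\subseteq V^{\otimes k}$, let $[A]$ be the image of $A\otimes(W^*)^{\otimes k}$ in $S_k$. The group $\GL(W)$ is reductive, and its invariants in $W^{\otimes k}\otimes(W^*)^{\otimes k}$ are spanned by permutations. Hence
\[
(W^{\otimes k}\otimes[A])^{\GL(W)}=\tau(\C\mathfrak S_k\cdot A).
\]
In particular $\tau$ maps onto $(W^{\otimes k}\otimes S_k)^{\GL(W)}$. By the Cauchy formula and Schur--Weyl duality, this space has the same dimension as $V^{\otimes k}/Y_k$. Since $\bw^3W=0$, we have $\tau(Y_k)=0$, and so $\ker\tau=Y_k$. For $A=K\otimes V^{\otimes(k-2)}$, the space $[A]$ is the kernel of $S_k\to R_k$. Thus $\tau$ induces an isomorphism of $\mathfrak S_k$-modules
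\[
V^{\otimes k}/Z_k\simeq(W^{\otimes k}\otimes R_k)^{\GL(W)} .
\]
By the Dynkin--Specht--Wever theorem, $1/k$ times the iterated commutator is an idempotent of $\C\mathfrak S_k$. It projects $V^{\otimes k}$ onto $\L_k(V)$ and $W^{\otimes k}$ onto $\f_k$. Applying it, we see that the composite
\[
\L_k(V)\longrightarrow\h_k\xrightarrow{\ \iota\ }(\f_k\otimes R_k)^{\GL(W)}
\]
is onto, with kernel $\L_k(V)\cap Z_k$. An element $\xi$ of this kernel has image $\beta(\xi)/k$ in $\h_k$, which is zero by Theorem~\ref{thm:rewrite}.
\end{proof}

\section{Main Theorem}
It remains to split $R$ along the isotropic planes. Give $v'$ bidegree $(1,0)$ and $v''$ bidegree $(0,1)$, and let $J\subseteq R$ be the ideal generated by $\Delta(\bw^2V)$. For an isotropic plane $L$ with $U=L^\perp$, the quotient $R_L=R/(U',U'')$ is a polynomial ring in four variables. The image $J_L$ of $J$ in $R_L$ is generated by a single $2\times2$ determinant $\delta$. We get a $\GL(W)$-equivariant map
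\[
\rho=(\rho_L)\colon J\longrightarrow\bigoplus_L J_L .
\]
The piece $J_{(q+1,1)}$ is the image of the Koszul differential $\bw^2V\otimes\Sym^qV\to V\otimes\Sym^{q+1}V$, modulo the image of $K\otimes\Sym^qV$. This is the degree $q$ part $\mathcal W_q(V,K)$ of the \emph{Koszul module}, and it is naturally isomorphic to $(\h/\h'')_{q+2}$ by \cite{PS1}. We need the following result; see Theorem 1.1 of \cite{AFRS2} and the paragraph after it.

\begin{thm}[Aprodu--Farkas--Raicu--Suciu]\label{thm:AFRS}
Suppose that the resonance variety of $(V,K)$ is a finite union of subspaces $L$, each satisfying $(L\wedge V^*)\cap K^\perp=\bw^2L$. Then the natural map
\[
\mathcal W_q(V,K)\longrightarrow\bigoplus_L\mathcal W_q(V/L^\perp,0)
\]
is an isomorphism for $q\ge\dim V-3$.
\end{thm}

Triangle-completeness extends such a splitting to the other bidegrees.

\begin{lem}\label{lem:split}
Let $m\ge2$, and suppose that $\rho$ is bijective in bidegrees $(m-1,1)$ and $(m,1)$. Then $\rho$ is bijective in each total degree $k\ge2m-1$.
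\end{lem}

\begin{proof}
Write $J_{(m-1,1)}=\bigoplus_LE_L$, where $E_L$ is the preimage of $(J_L)_{(m-1,1)}$. Fix $L$, put $U=L^\perp$, and choose $x,y$ spanning a complement of $U$. Since $\rho(U'E_L)=0$, we have $U'E_L=0$. For $v\in V$ and $u\in U$,
\[
v'u''=\Delta(v\wedge u)+v''u' .
\]
By \eqref{eq:TC}, the right side lies in the ideal of $R$ generated by $U'$. Hence the ideal $I_L=R\,V'E_L$ is killed by both $U'$ and $U''$. It follows that
\[
I_L=\C[x'',y'']\cdot N_L,\qquad\text{where } N_L=(x',y')\,\C[x',y']\,E_L .
\]

The map $\rho_L$ sends $\C[x',y']E_L$ onto $\delta\,(x',y')^{m-2}\C[x',y']$, and is bijective on the generating space $E_L$. The target is presented over $\C[x',y']$ by linear relations. These hold in the source, because $\rho$ is injective in bidegree $(m,1)$. So $\rho_L$ maps $N_L$ isomorphically onto $\delta\,(x',y')^{m-1}\C[x',y']$. The multiplication map $\C[x'',y'']\otimes\rho_L(N_L)\to R_L$ is injective, as $\delta$ is not a zero divisor. Therefore $\rho_L$ maps $I_L$ isomorphically onto $\bigoplus_{a\ge m}(J_L)_{(a,*)}$. The other components of $\rho$ vanish on $I_L$.

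Since $J$ is generated in bidegree $(1,1)$, we have $\sum_LI_L=\bigoplus_{a\ge m}J_{(a,*)}$. Thus $\rho$ is bijective in bidegree $(a,b)$ when $a\ge m$, and by symmetry when $b\ge m$. If $a+b\ge2m-1$, one of these inequalities holds.
\end{proof}

\begin{cor}\label{cor:double}
Under the hypothesis of Lemma~\ref{lem:split}, the map
\[
\pi=(\pi_L)\colon\h_k\longrightarrow\bigoplus_L\L_k(V/L^\perp)
\]
is an isomorphism for all $k\ge2m-1$.
\end{cor}

\begin{proof}
For $k\ge2$ we have $\iota(\h_k)\subseteq\f_k\otimes J_k$. So Theorem~\ref{thm:embed} identifies $\h_k$ with $(\f_k\otimes J_k)^{\GL(W)}$. Applied to the pair $(V/L^\perp,0)$, it identifies $\L_k(V/L^\perp)$ with $(\f_k\otimes(J_L)_k)^{\GL(W)}$. Under these identifications, $\pi$ is $1\otimes\rho$.
\end{proof}

Now let $G$ be as in Theorem~\ref{thm:main}. By Corollary~\ref{cor:finite}, there are finitely many isotropic planes, and Theorem~\ref{thm:AFRS} applies to them. So the hypothesis of Lemma~\ref{lem:split} holds with $m=n-1$. Corollary~\ref{cor:double} then gives $\phi_k=\ell\,\phi_k(F_2)$ for $k\ge2n-3$, and Theorem~\ref{thm:main} is proved.

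\section{Nets on a cubic curve}
Let $\Gamma$ be a finite abelian group of odd order. Put
\[
T=\{X\in\Gamma^3\mid X_1+X_2+X_3=0\},\qquad T_H=T\cap H^3\quad(H\le\Gamma).
\]
In this section $\h$ has generators $x^i_g$, where $g\in\Gamma$ and $i\in\Z/3$ is the \emph{color}. The relations say that generators of the same color commute, and that for $X\in T$ the bracket
\[
c_X=[x^i_{X_i},x^{i+1}_{X_{i+1}}]
\]
is independent of $i$. We do not assume in advance that $[\h_2,\h_2]=0$.

Suppose that $\Gamma$ is a subgroup of a smooth plane cubic, with origin at a flex. Then $\h$ comes from an arrangement, by a classical construction of nets (see \cite{Y}). Choose points with $\alpha_1+\alpha_2+\alpha_3=0$, such that $3\alpha_i\notin\Gamma$ and $\alpha_i-\alpha_j\notin\Gamma$ for $i\ne j$. Three distinct points of $\bigcup_i(\alpha_i+\Gamma)$ are collinear exactly when they are the points $\alpha_i+X_i$ for some $X\in T$. So the dual lines have triple points indexed by $T$, and lines of the same color meet in double points. By Kohno's presentation \cite{K83}, the corresponding central arrangement in $\C^3$ has holonomy Lie algebra $\h$.

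\begin{lem}\label{lem:count}
The isotropic planes of $\h$ correspond bijectively to the cosets of the subgroups $T_H$ in $T$. Their number is $\ell=\sum_{H\le\Gamma}[\Gamma:H]^2$.
\end{lem}

\begin{proof}
An isotropic plane is a surjection $V\to\C^2$, $x^i_g\mapsto v^i_g$, which kills $K$, taken up to $\GL_2(\C)$. Killing $K$ means that vectors of one color are parallel, and that the three vectors at each $X\in T$ are parallel or have sum zero. Let $\Gamma_i=\{g\mid v^i_g\ne0\}$.

Two colors have distinct directions, and hence all three do. So $\Gamma_i+\Gamma_{i+1}\subseteq-\Gamma_{i+2}$ for each $i$. The $\Gamma_i$ therefore have equal size, and are cosets of one subgroup $H$, with sum $H$. Three distinct directions satisfy only one linear relation, so $v^i_g$ is constant on $\Gamma_i$, and the three values sum to zero. Conversely, each such assignment kills $K$.
\end{proof}

An \emph{$m$-state} is an element $(X;s_1,\ldots,s_m)$ of $T\times\Gamma^m$. Two states are \emph{equivalent} if they differ by the action of $\GL_m(\Z)$ on $(s_1,\ldots,s_m)$ and a translation of $X$ by $T_{\langle s_1,\ldots,s_m\rangle}$. Let $\nu_m$ be the number of classes, and call a function of states \emph{invariant} if it is constant on classes. Put
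\[
w_j(X;s)=[x^j_{X_j+s},c_X],\qquad b_{ij}(X;t,s)=[x^i_{X_i+t},w_j(X;s)].
\]
We will often use that a function on a finite cycle with constant increments is constant, since the increments sum to zero.

\begin{lem}\label{lem:three}
Each $w_j$ is invariant, and $w_1+w_2+w_3=0$.
\end{lem}

\begin{proof}
Write $se_j\in\Gamma^3$ for the vector with $s$ in position $j$ and zero elsewhere. Since $x^j_{X_j}$ and $x^j_{X_j+s}$ commute, the Jacobi identity gives
\begin{equation}\label{eq:swap}
w_j(X;s)=w_j(X+se_j-se_i;-s)\qquad(i\ne j).
\end{equation}
Using both values of $i$, we find that on a fixed coset of $T_{\langle s\rangle}$ the element $w_j(X;s)$ is a function $f_j(X_j)$ of $X_j$ alone.

Let $g\in\Gamma^3$ be such that $g-se_1$ lies in this coset. The Jacobi identity for $x^1_{g_1},x^2_{g_2},x^3_{g_3}$ reads $\sum_jf_j(g_j-s)=0$. Comparing $g$ with $g+se_1-se_2$ gives
\[
f_1(g_1)-f_1(g_1-s)=f_2(g_2-s)-f_2(g_2-2s).
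\]
Here $g_1$ and $g_2$ vary independently. So $f_1$ has constant increments and is constant, and likewise for $f_2$ and $f_3$. Their sum is zero, and \eqref{eq:swap} now shows that $w_j$ is even in $s$.
\end{proof}

\begin{lem}\label{lem:net}
Each $b_{ij}$ is invariant, and $[\h_2,\h_2]=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:three}, $\sum_jb_{ij}=0$, and for $u\in T_{\langle s\rangle}$
\begin{equation}\label{eq:shift}
b_{ij}(X;t,-s)=b_{ij}(X;t,s),\qquad b_{ij}(X+u;t,s)=b_{ij}(X;t+u_i,s).
\end{equation}
Generators of one color commute, so $b_{ii}$ is symmetric in $t,s$, and hence even in $t$. Evenness at $X+u$, where $u_i=s$, gives
\[
b_{ii}(X;t+s,s)=b_{ii}(X;s-t,s)=b_{ii}(X;t-s,s).
\]
As $|\Gamma|$ is odd, $b_{ii}$ has period $s$ in $t$. Together with the symmetry and \eqref{eq:shift}, this shows that $b_{ii}$ is invariant.

Put $a_i=b_{i,i+1}-b_{i-1,i-1}$; it also satisfies \eqref{eq:shift}. For $d\in T$ and each $i$,
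\begin{align}
[c_{X+d},c_X]&=b_{i,i+1}(X;d_i,d_{i+1})-b_{i+1,i}(X;d_{i+1},d_i)\label{eq:cc}\\
&=a_i(X;d_i,d_{i+1})+a_{i+1}(X;d_{i+1},d_i)+\textstyle\sum_jb_{jj}(X;d_1,d_2).\notag
\end{align}
Take $d=(t,s,-s-t)$, and compare $i=1$ with $i=2$:
\begin{equation}\label{eq:star}
a_1(X;t,s)-a_3(X;-s-t,s)=a_2(X;s,s+t)-a_2(X;s,t).
\end{equation}
The right side changes sign under $t\mapsto-s-t$. So $\epsilon(t)=a_1(X;t,s)-a_3(X;t,s)$ satisfies $\epsilon(t)=-\epsilon(-s-t)$. Replacing $s$ by $-s$ gives $\epsilon(t)=-\epsilon(s-t)$. Hence $\epsilon$ has period $2s$, and therefore period $s$:
\[
a_1(X;t+s,s)-a_1(X;t,s)=a_3(X;t+s,s)-a_3(X;t,s).
\]
Translating $X$ by $(s,-s,0)$ fixes the right side, and replaces $t$ by $t+s$ on the left. Thus $a_1$ has constant increments along $t+\langle s\rangle$, so it has period $s$ in $t$. By cyclic symmetry of the colors, so does each $a_i$.

Now the left side of \eqref{eq:star} is constant along $t+\langle s\rangle$, while the right side sums to zero. So both sides vanish. Therefore $a_2$ is unchanged by adding either of its last two arguments to the other, and by changing the sign of the last. These operations generate $\GL_2(\Z)$, and \eqref{eq:shift} then shows that $a_2$ is invariant. By symmetry all the $a_i$ are invariant, and hence so are all the $b_{ij}$.

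Finally, the states $(X;d_1,d_2)$ and $(X+d;-d_1,-d_2)$ are equivalent. So \eqref{eq:cc} gives $[c_{X+d},c_X]=[c_X,c_{X+d}]$, and this bracket is zero.
\end{proof}

\begin{lem}\label{lem:lower}
For $k\ge2$ we have $\dim\h_k\ge\nu_{k-2}\,\phi_k(F_2)$, with equality for $k=3,4$.
\end{lem}

\begin{proof}
Let $C$ be the polynomial ring in variables $z^i_g$, modulo the relations saying that $z^i_{X_i}z^{i+1}_{X_{i+1}}$ is independent of $i$ for each $X\in T$. With $y_3=-y_1-y_2$, the rule $x^i_g\mapsto y_i\otimes z^i_g$ defines a homomorphism $\h\to\f\otimes C$.

Consider a monomial of degree $k$ involving at least two colors. A pair of its factors of different colors determines some $X\in T$, and each remaining factor $z^i_g$ has a \emph{difference} $g-X_i$. This gives a $(k-2)$-state. Suppose we form a new pair by exchanging one member of the old pair for a factor of difference $s$. Then $X$ moves by an element of $T_{\langle s\rangle}$, the discarded factor acquires difference $\pm s$, and the other differences change by multiples of $s$. Any two pairs are connected by such exchanges. So the class of the state depends only on the monomial, and it is preserved by the relations of $C$.

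Send each such monomial to its class, and each monomial of a single color to zero. We obtain a linear map $\h_k\to\f_k\otimes\C^{\nu_{k-2}}$. It is onto: for a given state and any colors $i_1,\ldots,i_{k-2}$, it sends
\[
[x^{i_1}_{X_{i_1}+s_1},\ldots[x^{i_{k-2}}_{X_{i_{k-2}}+s_{k-2}},c_X]\ldots]
\]
to $[y_{i_1},\ldots[y_{i_{k-2}},[y_1,y_2]]\ldots]$ tensored with the class of that state.

For $k=3$, each class contributes at most $2$ to $\dim\h_k$, by Lemma~\ref{lem:three}. For $k=4$, Lemma~\ref{lem:net} shows that the matrix $(b_{ij})$ of a class is symmetric with zero row sums. So each class contributes at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Gamma\simeq(\Z/p)^2$ be the $p$-torsion of the cubic. By Lemma~\ref{lem:count}, $\ell=p^4+(p+1)p^2+1$, and by Lemma~\ref{lem:net}, $\phi_4=\theta_4$. A class of $2$-states is a coset of some $T_H$, together with a $\GL_2(\Z)$-orbit of generating pairs of $H$. The map $\SL_2(\Z)\to\SL_2(\Z/p)$ is onto. So there is one orbit if $H\neq\Gamma$, and for $H=\Gamma$ there are $(p-1)/2$ orbits, distinguished by the determinant up to sign. (This is the usual invariant of Nielsen equivalence; compare \cite{DG}.) Hence $\nu_2=\ell+(p-3)/2$, and $\phi_4=3\nu_2$ by Lemma~\ref{lem:lower}.
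\end{proof}

We can also complete Example~\ref{ex:pappus}. For $\Gamma=\Z/3$ we have $\ell=\nu_1=\nu_2=10$, with one class of states over each coset. In degrees $3$ and $4$, the brackets belonging to a coset map onto the corresponding factor of $\bigoplus_L\L_k(V/L^\perp)$. They map to zero in the factor of any coset not containing it. So $\pi$ is onto in these degrees, and it is bijective by Lemma~\ref{lem:lower}. Since $\h''$ vanishes in degrees at most $4$, Corollary~\ref{cor:double} applies with $m=3$. Thus $\phi_k=10\,\phi_k(F_2)$ for all $k\ge3$.

\begin{remark}
For $\Gamma=(\Z/p)^r$ with $p\ge5$, the determinant gives $\nu_r>\ell$, so \eqref{eq:conj} fails for $\h$ in degree $r+2$. Hence no bound independent of $n$ works for all the Lie algebras of Section~\ref{sec:rewrite}. For $r\ge3$ these examples come from matroids, and the cubic no longer realizes them. We do not know whether a complex arrangement with $\phi_4=\theta_4$ can violate \eqref{eq:conj} in a degree $5\le k<2n-3$.
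\end{remark}

\begin{thebibliography}{99}

\bibitem{AFRS1} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Suciu, \emph{Reduced resonance schemes and Chen ranks}, J. Reine Angew. Math. \textbf{814} (2024); arXiv:2303.07855.

\bibitem{AFRS2} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Suciu, \emph{The effective Chen ranks conjecture}, arXiv:2512.10160.

\bibitem{AFRS3} M.~Aprodu, G.~Farkas, C.~Raicu, A.~Suciu, \emph{Suciu's Conjecture on hyperplane arrangements}, arXiv:2610.06683.

\bibitem{CS} D.~Cohen, H.~Schenck, \emph{Chen ranks and resonance}, Adv. Math. \textbf{285} (2015).

\bibitem{DG} P.~Diaconis, R.~Graham, \emph{The graph of generating sets of an abelian group}, Colloq. Math. \textbf{80} (1999).

\bibitem{FR} M.~Falk, R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. \textbf{82} (1985).

\bibitem{FS} M.~Falk, A.~Suciu, \emph{Complex hyperplane arrangements}, Emissary (MSRI Newsletter), Spring 2005; arXiv:math/0505166.

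\bibitem{JP} M.~Jambu, S.~Papadima, \emph{A generalization of fiber-type arrangements and a new deformation method}, Topology \textbf{37} (1998).

\bibitem{K83} T.~Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. \textbf{92} (1983).

\bibitem{K85} T.~Kohno, \emph{S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses pures}, Invent. Math. \textbf{82} (1985).

\bibitem{LS} P.~Lima-Filho, H.~Schenck, \emph{Holonomy Lie algebras and the LCS formula for subarrangements of $A_n$}, Int. Math. Res. Not. (2009); arXiv:0901.0256.

\bibitem{PS1} S.~Papadima, A.~Suciu, \emph{Chen Lie algebras}, Int. Math. Res. Not. (2004).

\bibitem{PS2} S.~Papadima, A.~Suciu, \emph{When does the associated graded Lie algebra of an arrangement group decompose?}, Comment. Math. Helv. \textbf{81} (2006).

\bibitem{Pr} C.~Procesi, \emph{Lie groups: an approach through invariants and representations}, Springer, 2007.

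\bibitem{Re} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Sch} H.~Schenck, \emph{Hyperplane arrangements: computations and conjectures}, arXiv:1101.0356.

\bibitem{SS} H.~Schenck, A.~Suciu, \emph{Lower central series and free resolutions of hyperplane arrangements}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem{Su} A.~Suciu, \emph{Fundamental groups of line arrangements: enumerative aspects}, Contemp. Math. \textbf{276} (2001); arXiv:math/0010105.

\bibitem{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977).

\bibitem{Y} S.~Yuzvinsky, \emph{Realization of finite abelian groups by nets in $\P^2$}, Compos. Math. \textbf{140} (2004).

\end{thebibliography}

\end{document}
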